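\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{An Exact Distance Oracle for Planar Graphs from Sperner's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Dahlgaard and Wulff-Nilsen proved that exact distance queries in an
$n$-vertex weighted planar digraph can be answered in $O(\log n)$ time, either with
$O(n^{5/3})$ space after $O(n^2)$ preprocessing time, or with $O(n^{11/6})$ space after
$O(n^{11/6})$ expected preprocessing time. We give a short proof of both bounds by one
deterministic algorithm. It never constructs a Voronoi diagram. Instead, it divides the
sites into three equal blocks, uses Sperner's lemma to find a triangle where the blocks
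meet, and recurses. For non-negative weights the only results we rely on are the planar
separator theorem and Dijkstra's algorithm.
\end{abstract}

\section{Introduction}

A \emph{distance oracle} for a weighted digraph $G$ is a data structure that reports the
distance $d(u,v)$ for any two query vertices $u$ and $v$. A table of all distances is
fast but has quadratic size. Storing only the graph is compact but makes every query a
shortest path computation. For planar graphs, a long line of work
(see~\cite{FR06,MS12}) filled in the range between these extremes, but every oracle with
truly subquadratic space needed polynomial query time. Cohen-Addad, Dahlgaard and
Wulff-Nilsen were the first to avoid this.

\begin{theorem}[{\cite[Theorem 1]{CDW17}}]\label{thm:main}
Every weighted planar digraph on $n$ vertices has an exact distance oracle with
$O(\log n)$ query time, $O(n^{5/3})$ space and $O(n^2)$ preprocessing time. It also has
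one with $O(\log n)$ query time, $O(n^{11/6})$ space and $O(n^{11/6})$ expected
preprocessing time.
\end{theorem}

The purpose of this paper is to give an elementary proof of Theorem~\ref{thm:main}. We
prove the following.

\begin{theorem}\label{thm:param}
Let $G$ be a weighted planar digraph on $n$ vertices and let $1\le r<n$. There is an
exact distance oracle for $G$ with $O(\log n)$ query time and $O(n^2/\sqrt r+nr)$ space
that can be built deterministically in time
\[
  O\!\left(\frac{n^2}{\sqrt r}\log n+n^{3/2}\sqrt r\,\log^2 n\right).
\]
\end{theorem}

For $r=n^{2/3}$ this gives space $O(n^{5/3})$ and preprocessing time
$O(n^{11/6}\log^2 n)$. For $r=n^{1/2}$ it gives space $O(n^{7/4})$ and preprocessing
time $O(n^{7/4}\log^2 n)$. These two cases imply the two parts of
Theorem~\ref{thm:main}.

\paragraph{Recent developments}
Much stronger bounds are now known, and we do not compete with them. Gawrychowski, Mozes,
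Weimann and Wulff-Nilsen~\cite{GMWW18} simplified the oracle of~\cite{CDW17} and lowered
its space to $O(n^{3/2})$. Almost linear space followed in~\cite{CGMW19,LP21}. Mozes and
Prigan~\cite{MP26} recently obtained $n^{1+o(1)}$ space and preprocessing time with
$\log^{2+o(1)}n$ query time.

\subsection*{Techniques}

The simplest proofs of Theorem~\ref{thm:main} that we know have two parts. The first is
the point location structure of~\cite{GMWW18}. One shows that the dual of a weighted
Voronoi diagram is a tree, deals with empty cells, and searches a centroid decomposition
of that tree. The second part, needed for subquadratic preprocessing, is an algorithm
that builds a Voronoi diagram in sublinear time. The available algorithms use abstract
Voronoi diagrams or precomputed bisectors~\cite{Cabello17,GKMSW21}, the shortest path
algorithm of Fakcharoenphol and Rao~\cite{FR06,CGMW19}, or multiple-source shortest paths
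together with a divide-and-conquer merging of diagrams~\cite{BGMPW25,MP26}.

Our observation is that the diagram is not needed. A centroid serves only to split the
sites in a balanced way. If we color the sites in three equal consecutive blocks, then
\emph{any} triangle that sees all three colors gives a balanced split. Sperner's lemma
provides such a triangle, and its parity proof finds one after looking at about
$\sqrt n$ vertices. This is so few that each of them can be colored by trying all the
sites. One lemma therefore replaces the dual tree, the centroid decomposition and the
construction algorithm. We also need no divisions with few holes and no uniqueness of
shortest paths.

\subsection{Related work}

Several ingredients are borrowed. Reducing a distance query to finding the best weighted
site is the approach of~\cite{CDW17}, inspired by Cabello~\cite{Cabello17}. The
left/right test of Lemma~\ref{lem:side} is that of~\cite{GMWW18}, adapted to our setting
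and proved again here. Searching in the \emph{exterior} of the region of the source is an
idea of Charalampopoulos, Gawrychowski, Mozes and Weimann~\cite{CGMW19}. Their work is the
closest to ours: they also locate Voronoi vertices by zooming in on them, but they use
the algorithm of~\cite{FR06} to do so and compute the whole diagram. Finding a Sperner
triangle with $O(\sqrt n)$ color queries by means of separators is due to Friedl,
Ivanyos, Santha and Verhoeven~\cite{FISV05}. Cutting a disk along three tree paths that
end in a Sperner triangle is familiar from the planar product structure
theorem~\cite{DJMMUW20}. A different route to subquadratic oracles, through
VC-dimension, applies to all minor-free digraphs but gives weaker exponents~\cite{KZ24}.

\section{Preliminaries and Notations}\label{sec:prelim}

As usual, a weight occupies one word, and weights are added and compared in constant
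time. As in~\cite{CDW17}, we take the weights to be non-negative.\footnote{If there are
negative weights but no negative cycle, the $O(n\log^2 n)$-time planar single-source
shortest path algorithm of~\cite{KMW10} yields a potential $p$ such that adding
$p(x)-p(y)$ to the weight of each arc $(x,y)$ makes it non-negative. This changes
$d(u,v)$ by $p(u)-p(v)$.} We treat connected components separately, delete loops, and
keep only the lightest of parallel arcs. We add every missing reverse arc with a weight
$M$ exceeding the total weight of the input, so that a distance of $M$ or more stands for
$\infty$. An \emph{edge} is a pair of opposite arcs, drawn as one curve. Finally, we
replace each vertex with more than three edges by a cycle of zero-weight edges. This
preserves distances and leaves $O(n)$ vertices. So from now on $G$ is a connected plane
graph with $n$ vertices and maximum degree $3$, and all its edges are bidirected.

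\paragraph{Separators}
The theorem of Lipton and Tarjan~\cite{LT79} states that the $m$ vertices of a planar
graph can be partitioned in $O(m)$ time into sets $X_1,X_2,S$ such that no edge joins
$X_1$ to $X_2$, $|X_1|,|X_2|\le 2m/3$ and $|S|\le\sqrt{8m}$. We use it only through the
following standard consequence.

\begin{lemma}\label{lem:hier}
Given a planar multigraph with $m$ vertices and maximum degree $3$, one can compute in
$O(m\log m)$ time a binary tree of vertex sets of depth $O(\log m)$, called a
\emph{hierarchy}, with the following properties. The root is the set of all vertices,
the leaves are singletons, and every other set is partitioned by its children. Moreover,
\begin{enumerate}
\itemsep0pt
\item[(a)] only $O(\sqrt m)$ edges leave any one set, and
\item[(b)] for every $r\ge1$, splitting the sets of size more than $r$ cuts
  $O(m/\sqrt r)$ edges in total.
\end{enumerate}
\end{lemma}
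\begin{proof}
Split a set $X$ into $X_1\cup S$ and $X_2$ by the separator theorem, or into halves if
$|X|$ is below a suitable constant. Both parts have size at most $3|X|/4$, and
$O(\sqrt{|X|})$ edges are cut. An edge leaving a set was cut at one of its ancestors,
whose sizes decrease geometrically. This gives~(a). For~(b), charge $O(1/\sqrt{|X|})$ to
each vertex of $X$. The charges to one vertex form a geometric series with sum
$O(1/\sqrt r)$.
\end{proof}

\paragraph{Regions}
Take the maximal sets of size at most $r$ in a hierarchy of $G$. The \emph{regions} are
the connected components of the subgraphs that these sets induce. They partition the
vertices. Let $b_R\ge1$ be the number of edges leaving a region $R$. By
Lemma~\ref{lem:hier},
\begin{equation}\label{eq:regions}
  |R|\le r,\qquad b_R=O(\sqrt n),\qquad \sum_R b_R=O(n/\sqrt r).
\end{equation}

\paragraph{The exterior of a region}
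Fix a region $R$ and write $b=b_R$. We may assume $b\ge3$ by duplicating an edge that
leaves $R$, which does not affect~\eqref{eq:regions}. Draw $G$ on the sphere and remove a
thin neighborhood of a spanning tree of $R$. What remains is a closed disk $\Delta$ that
contains $G-R$, and each edge leaving $R$ crosses its boundary once. Call these edges
$c_1h_1,\dots,c_bh_b$ in clockwise order, where $c_k\in R$ and indices are taken modulo
$b$.

The \emph{exterior} $H$ of $R$ is the following digraph drawn in $\Delta$. Start from
$G-R$. On each edge $c_kh_k$ place a vertex $t_k$ on the boundary of $\Delta$ and a
vertex $s_k$ just inside it. Add an arc $(t_k,s_k)$ of weight $0$ and an arc $(s_k,h_k)$
with the weight of $(c_k,h_k)$. Join the $s_k$ into a \emph{ring} by bidirected edges
$s_ks_{k+1}$, each having the total weight of $G$ as its weight. We call $t_k$, or just
$k$, a \emph{site}. All other vertices of $H$ are \emph{inner}.

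No arc enters a site. Every component of $G-R$ contains some $h_k$, so every site reaches
every inner vertex through the ring. Let $T_k$ be any shortest path tree of $H$ rooted at
$t_k$, and let $d_k(v)$ be the distance from $t_k$ to $v$ in $H$. The tree $T_k$ contains
all inner vertices and no site other than $t_k$.

We also fix a triangulation of $\Delta$. To the drawing of $H$, add the $b$ boundary
segments $t_kt_{k+1}$, and then add diagonals until every face in $\Delta$ has three
sides. Paths never use these extra edges. There are $O(n)$ triangles. Each has an inner
vertex, because a triangle touching a site lies in a quadrilateral
$t_kt_{k+1}s_{k+1}s_k$.

\paragraph{Owners}
Fix a source $u\in R$. For an inner vertex $v$, let
\[
  f_k(v)=d(u,c_k)+d_k(v).
\]
Site $l$ \emph{beats} site $k$ at $v$ if $(f_l(v),l)$ is lexicographically smaller than
$(f_k(v),k)$.

\begin{lemma}\label{lem:basic}
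\textup{(a)} For every vertex $v$ of $G-R$ we have $d(u,v)=\min_k f_k(v)$.

\textup{(b)} If $y$ is an inner vertex on the path of $T_k$ to $v$ and $l$ beats $k$ at
$y$, then $l$ beats $k$ at $v$.
\end{lemma}
\begin{proof}
(a) A shortest path from $u$ to $v$ leaves $R$ for the last time along some arc
$(c_k,h_k)$, and then $f_k(v)\le d(u,v)$. Conversely, a path from $t_k$ to $v$ in $H$
either uses a ring edge, whose weight is at least $d(u,v)$, or has the length of a path
from $c_k$ to $v$ in $G$. Hence $f_k(v)\ge d(u,v)$ for all $k$.

(b) Let $\lambda$ be the length of the tree path from $y$ to $v$. Then
$f_k(v)=f_k(y)+\lambda$ and $f_l(v)\le f_l(y)+\lambda$.
\end{proof}

Let $A$ be a non-empty set of sites. The \emph{owner} of an inner vertex $v$ with respect
to $A$ is the site of $A$ that beats all other sites of $A$ at $v$. The owner of $t_k$ is
defined to be $k$, whether or not $k\in A$. By Lemma~\ref{lem:basic}(b), if $k$ owns a
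vertex $v$, then $k$ owns the whole path of $T_k$ to $v$.

\section{High-level description}

Distances within a region are stored in a table, which takes $O(nr)$ space in total. For
every region we also store $d_k(v)$ for all its sites $k$ and all $v$, which takes
$O(n^2/\sqrt r)$ space in total. After this, any single value $f_k(v)$ is available in
constant time, and by Lemma~\ref{lem:basic}(a) a query only has to find the best of the
$b$ sites.

For each source we build a ternary search tree on the sites. A node holds a set $A$ of
candidates and a triangle whose vertices have three different owners. The paths from
these owners to the triangle cut $\Delta$ into three sectors. Section~\ref{sec:decomp}
chooses the triangle so that each sector contains at most $4/5$ of the candidates.
Section~\ref{sec:region} shows how to decide in constant time in which sector the search
should continue.

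\section{Recursive Decomposition of the Sites}\label{sec:decomp}

Fix a region $R$. The triangles of $\Delta$, joined across shared sides, form a planar
multigraph of maximum degree $3$. We compute a hierarchy for it. With each set $X$ of the
hierarchy we store the list $\partial X$ of edges that have a triangle of $X$ on exactly
one side. By Lemma~\ref{lem:hier}(a), $|\partial X|\le b+O(\sqrt n)=O(\sqrt n)$. This
takes $O(n\log n)$ time and is done once for all sources in $R$.

Now fix $u\in R$, and suppose that each $f_k(v)$ can be evaluated in constant time. A
\emph{splitter} for a set $A$ of sites is a triangle whose vertices $x_1,x_2,x_3$ have
three distinct owners $a_1,a_2,a_3$ with respect to $A$. We number them so that
$a_1,a_2,a_3$ are in clockwise order, with indices modulo $3$. Let $A_i$ be the set of
sites of $A$ that lie strictly between $a_i$ and $a_{i+1}$ in clockwise order. At least
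one $a_i$ belongs to $A$, since the triangle has an inner vertex.

\begin{lemma}\label{lem:sperner}
If $|A|\ge3$, then a splitter with $|A_1|,|A_2|,|A_3|\le\frac45|A|$ exists and can be
found in $O(|A|\sqrt n\log n)$ time.
\end{lemma}
\begin{proof}
Cut the cyclic sequence of all $b$ sites into three consecutive blocks, red, green and
blue, each containing at least $\lfloor|A|/3\rfloor$ sites of $A$. Give every vertex the
color of its owner. The color of a given vertex is computed in $O(|A|)$ time by trying
all sites of $A$.

A triangle with all three colors has one red--green side, and every other triangle has
zero or two. Summing over a set $X$ of triangles, the number of three-colored triangles
in $X$ has the same parity as the number of red--green edges in $\partial X$. Call $X$
\emph{odd} if these numbers are odd. The root of the hierarchy is odd, since the boundary
of $\Delta$ has exactly one red--green edge. An odd set that is not a leaf has an odd
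child, and we find it by coloring the endpoints of the $O(\sqrt n)$ edges in the lists of
the two children. After $O(\log n)$ such steps we reach a single three-colored triangle.

The three owners of its vertices lie in different blocks. So each $A_i$ misses one block
entirely, and $|A_i|\le|A|-\lfloor|A|/3\rfloor\le\frac45|A|$.
\end{proof}

The \emph{search tree} of $u$ is defined recursively. Its root is the set of all $b$
sites. A set $A$ with $|A|\le2$ is a leaf. Any other set $A$ receives a splitter from
Lemma~\ref{lem:sperner} and has the children $A_1,A_2,A_3$. Owners are always taken with
respect to the set of the current node.

\begin{corollary}\label{cor:tree}
The search tree has $O(b)$ nodes and depth $O(\log n)$, and it can be built in
$O(b\sqrt n\log^2 n)$ time.
\end{corollary}
\begin{proof}
The depth follows from Lemma~\ref{lem:sperner}. The sets on one level are disjoint, so a
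level takes $O(b\sqrt n\log n)$ time. Every internal node contains a site that is in none
of its children, so there are at most $b$ internal nodes.
\end{proof}

\section{Preprocessing a Region}\label{sec:region}

We now number each tree $T_k$ so that it can guide the search. The numbering does not
depend on the source. A \emph{corner} is the angle of a triangle at one of its vertices.
Walk once around $T_k$ inside $\Delta$, keeping close to the tree. Start at $t_k$ on the
side facing $t_{k+1}$ and finish at $t_k$ on the other side. The walk passes exactly once
through each corner $\gamma$ at a vertex of $T_k$. Let $\pi_k(\gamma)$ be the position of
$\gamma$ in this order. For an inner vertex $v$, let $\pi_k(v)$ be the position of the
first corner at $v$. Computing $\pi_k$ takes $O(n)$ time.

Let $P$ be the path of $T_k$ to a vertex $x$, continued into a corner $\gamma$ at $x$.
The walk first goes around all subtrees that hang off $P$ on the side facing $t_{k+1}$.
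It then passes through $\gamma$ and returns along the other side. Hence, for an inner
vertex $v$ not on $P$,
\begin{equation}\label{eq:side}
  \text{the path of $T_k$ to $v$ leaves $P$ on the side facing $t_{k+1}$}
  \iff \pi_k(v)<\pi_k(\gamma).
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
  \draw (0,0) circle (2);
  \filldraw[fill=gray!25] (270:0.45)--(150:0.45)--(30:0.45)--cycle;
  \foreach \a in {270,150,30}{
    \draw[very thick] (\a:2)--(0,0);
    \fill (\a:2) circle (1.8pt);
    \fill (\a:0.45) circle (1.5pt);}
  \node at (270:2.3) {$t_{a_1}$};
  \node at (150:2.35) {$t_{a_2}$};
  \node at (30:2.35) {$t_{a_3}$};
  \node at (0.28,-1.1) {$P_1$};
  \node at (136:1.3) {$P_2$};
  \node at (44:1.3) {$P_3$};
  \node at (175:1.45) {$S_1$};
  \node at (90:1.45) {$S_2$};
  \node at (330:1.45) {$S_3$};
  \coordinate (v) at (215:1.05);
  \fill (v) circle (1.8pt) node[above right] {$v$};
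  \fill (205:2) circle (1.8pt);
  \node at (205:2.35) {$t_m$};
  \draw[dashed,thick] (205:2)--(v);
  \draw[thick] (270:1.55) to[bend left=25] (v);
  \node at (-0.85,-1.35) {$Q$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:side} for $j=1$. The splitter is shaded. Neither the
dashed path nor $Q$ can cross one of the three bold curves.}
\label{fig:side}
\end{figure}

\begin{lemma}[after~\cite{GMWW18}]\label{lem:side}
Consider a splitter for $A$, and let $\gamma_i$ be its corner at $x_i$. Let $v$ be an
inner vertex whose owner $m$ is none of $a_1,a_2,a_3$. Let $a=a_j$ be the best site at
$v$ in $\{a_1,a_2,a_3\}\cap A$. Then $m\in A_j$ if $\pi_a(v)<\pi_a(\gamma_j)$, and
$m\in A_{j-1}$ otherwise.
\end{lemma}
\begin{proof}
See Figure~\ref{fig:side}. Let $P_i$ be the path of $T_{a_i}$ to $x_i$, continued through
$\gamma_i$ to a common point inside the splitter. All vertices of $P_i$ are owned by
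$a_i$. So the three curves meet only at their common end, and they touch the boundary of
$\Delta$ only where they start. They cut $\Delta$ into three sectors, and the sector
$S_i$ between $P_i$ and $P_{i+1}$ contains the sites of $A_i$. The path of $T_m$ to $v$
is owned by $m$, so it avoids all three curves. Thus $v$ and $t_m$ lie in the same
sector, and it remains to identify the sector of $v$.

Let $Q$ be the path of $T_a$ to $v$. Suppose $Q$ has a vertex $y$ on $P_i$ for some
$i\ne j$. Then $y$ is an inner vertex owned by $a_i$, so $a_i\in A$ and $a_i$ beats $a$
at $y$. By Lemma~\ref{lem:basic}(b), $a_i$ beats $a$ at $v$, contrary to the choice of
$a$. Hence $Q$ meets no curve but $P_j$. Since both start at the root of $T_a$ and follow
that tree, $Q$ leaves $P_j$ once and does not return. So $v$ lies in the sector into
which $Q$ branches. The side of $P_j$ facing $t_{a+1}$ borders $S_j$ and the other side
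borders $S_{j-1}$. The claim follows from~\eqref{eq:side}.
\end{proof}

\section{The Distance Oracle}

We now assemble the oracle. Lemmas~\ref{lem:cost} and~\ref{lem:query} below together
prove Theorem~\ref{thm:param}, and hence Theorem~\ref{thm:main}.

\subsection{The Data Structure}

\textsc{Preprocessing} $G$

\smallskip\noindent
Compute the regions and record the region of every vertex. Then do the following for each
region $R$.
\begin{enumerate}
\itemsep0pt
\item\label{st:ext} Build the exterior of $R$, its triangulation, and the hierarchy of
  Section~\ref{sec:decomp}.
\item\label{st:sites} For each site $k$, compute $T_k$ and $\pi_k$. Store $d_k(v)$ and
  $\pi_k(v)$ for all inner vertices $v$, and store $d(u,c_k)$ for all $u\in R$.
\item\label{st:table} Store $d(u,v)$ for all $u,v\in R$.
\item\label{st:tree} For each $u\in R$, build the search tree of $u$. A leaf stores its
  at most two sites. An internal node $A$ stores only the triples
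  $(i,a_i,\pi_{a_i}(\gamma_i))$ with $a_i\in A$, and pointers to its children.
\end{enumerate}

\begin{lemma}\label{lem:cost}
The data structure has size $O(n^2/\sqrt r+nr)$, and \textsc{Preprocessing} runs in time
$O(n^2\log n/\sqrt r+n^{3/2}\sqrt r\log^2 n)$.
\end{lemma}
\begin{proof}
Consider one region. Step~\ref{st:ext} takes $O(n\log n)$ time, and its output need not
be kept. Step~\ref{st:sites} runs Dijkstra's algorithm twice per site: from $t_k$ in $H$,
and from $c_k$ in the reverse of $G$. This takes $O(b_Rn\log n)$ time and $O(b_Rn)$
space.

For Step~\ref{st:table}, a shortest path from $u$ to $v$ either stays in $R$ or enters
$R$ for the last time at some $c_k$. So for each $u$ it suffices to run Dijkstra's
algorithm inside $R$, with initial labels $0$ at $u$ and $d(u,c_k)$ at each $c_k$. Over
all regions this takes $O(nr\log n)$ time and $O(nr)$ space, and $nr\le n^{3/2}\sqrt r$.

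After Step~\ref{st:sites}, each $f_k(v)$ is the sum of two stored numbers. By
Corollary~\ref{cor:tree}, Step~\ref{st:tree} then takes $O(rb_R\sqrt n\log^2 n)$ time and
$O(rb_R)$ space. The lemma follows by summing over the regions, using
$\sum_Rb_R=O(n/\sqrt r)$.
\end{proof}

\subsection{Algorithm for Distance Queries}

\textsc{Distance Query} $u,v$
\begin{enumerate}
\itemsep0pt
\item If $u$ and $v$ are in the same region, return the stored distance.
\item Otherwise descend the search tree of $u$ from its root. At each node, evaluate
  $f_k(v)$ for the sites $k$ stored there. At an internal node, let $a=a_j$ be the best
  of these sites at $v$. Move to $A_j$ if $\pi_a(v)<\pi_a(\gamma_j)$, and to $A_{j-1}$
  otherwise.
\item Return the smallest value evaluated.
\end{enumerate}

\begin{lemma}[Running time and correctness]\label{lem:query}
\textsc{Distance Query} returns $d(u,v)$ in $O(\log n)$ time.
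\end{lemma}
\begin{proof}
The query spends constant time at each of $O(\log n)$ nodes. Suppose $v$ is outside the
region of $u$, and let $m$ be the site that beats all others at $v$. By
Lemma~\ref{lem:basic}(a), $f_m(v)=d(u,v)$ and no site has a smaller value. So it is
enough to show that $m$ is evaluated.

The root contains $m$. If the current node $A$ is internal and contains $m$, then $m$
owns $v$ with respect to $A$. Either $m$ is one of $a_1,a_2,a_3$ and is evaluated at this
node, or Lemma~\ref{lem:side} shows that the query moves to the child containing $m$. If
the query reaches a leaf containing $m$, then $m$ is evaluated there.
\end{proof}

\end{document}
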